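\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
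\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diag}{Diag}

\title{Sharp Thresholds and Optimal Estimation for\\ Spiked Matrix Models of Arbitrary Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a general linear observation of a rank-one matrix in Gaussian noise, $y_k=\frac12x^\top A_kx+g_k$, where $x\in\RR^N$ and the $A_k$ are deterministic. The design needs no block structure or symmetry. We require that the signal strength per coordinate be bounded and that each measurement be polylogarithmically weak. This covers multi-view spiked Wigner models with a growing number of views, arbitrary variance profiles, and correlated noise. We show that the problem is governed by the map $\cS(C)=\sum_kA_kCA_k$ and by the largest solution of
\[
Q=I-(I+\cS(Q))^{-1}.
\]
First, the linearized approximate message passing matrix carries signal mass exactly $\tr Q$ at the eigenvalue $1$. This mass is macroscopic precisely when a spectral radius $\SNR(\cS)$ exceeds one. Second, a polynomial-time estimator with no warm start attains the error $\frac12(\tr\cS(I)-\ip{Q}{\cS(Q)})$. This is the Bayes risk for a Gaussian signal, so no design in the class has a statistical-computational gap under that prior. Third, we prove the replica formula for the mutual information, with an $N\times N$ order parameter, for all priors with independent sub-Gaussian blocks. It yields a necessary and sufficient condition on the prior for $\SNR=1$ to be the information-theoretic threshold.
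\end{abstract}

\tableofcontents

\section{Introduction}

A latent vector is seldom observed through a single matrix with homogeneous noise. There may be several views, the noise level may vary across entries, the entries may be correlated, or only some of them may be seen. When the noise is Gaussian, whitening puts each of these situations in the form
\begin{equation}\label{eq:model}
y_k=\theta_k+g_k,\qquad \theta_k=\theta_k(x)=\tfrac12x^\top A_kx,\qquad 1\le k\le K.
\end{equation}
Here $x\in\RR^N$ is the signal, the \emph{design} $A_1,\dots,A_K$ consists of known real symmetric matrices, and $g$ is a standard Gaussian vector independent of $x$. We aim to estimate $\theta$, which is the identifiable part of $xx^\top$.

For the spiked Wigner model the answer is classical. An informative eigenvector appears at the Baik--Ben Arous--P\'ech\'e threshold \cite{BBP,BGN}, and the mutual information is given by a replica formula \cite{BDM,LM}. For structured models, a successful recipe is to linearize approximate message passing (AMP). Yang, Sen and Lu \cite{YSL} carried this out for a fixed number of correlated views. They found an outlier pinned at $1$ and an explicit threshold. They also observed that the matrix Dyson equation at $z=1$ is the stationarity condition of the replica functional for a Gaussian prior. They suggested that this link holds in other inference problems, and asked for which priors their threshold is information-theoretically sharp.

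We settle both questions for the model \eqref{eq:model}. The relevant object is the linear map
\[
\cS(C)=\sum_{k=1}^KA_kCA_k,
\]
and the phase transition parameter is
\begin{equation}\label{eq:snr}
\SNR(\cS)=\lim_{j\to\infty}\lim_{N\to\infty}\Big(\frac1N\tr\cS^{2j}(I)\Big)^{1/2j}.
\end{equation}
We compute the spectral measure of the linearized AMP matrix in the direction of the signal. We use it to build a polynomial-time estimator which is Bayes optimal for Gaussian signals and minimax over priors. We then determine the mutual information for general priors.

At this level of generality there is no finite-dimensional reduction: the signal part of the matrix may have full rank, and the order parameter is an $N\times N$ matrix. Three facts replace that reduction. The signal part is close to an explicit matrix of rank $o(N)$. The outlier equation has a closed-form solution at every spectral parameter. Finally, one scalar perturbation of the model makes $o(N)$ overlaps concentrate simultaneously.

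Section~\ref{sec:main} states the results and Section~\ref{sec:outline} outlines the proofs. Sections~\ref{sec:mde} and~\ref{sec:signal} treat the noise and the signal. Sections~\ref{sec:outlier} and~\ref{sec:risk} analyze the outlier and the estimator. Section~\ref{sec:rs} proves the replica formula, and Section~\ref{sec:var} derives the thresholds.

\section{Main results}\label{sec:main}

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\ip{C}{D}=\tr(C^\top D)$ for the inner product with norm $\|\cdot\|_F$. The symbol $\preceq$ is the Loewner order, and $[0,I]=\{C:0\preceq C\preceq I\}$. A scalar added to a matrix means that multiple of $I$. Set $\cA(C)=(\ip{A_k}{C})_{k\le K}$ and $\cA^*(w)=\sum_kw_kA_k$, so that $\theta=\frac12\cA(xx^\top)$. After projecting $y$ on the range of $\cA$, we may assume $K\le N^2$. The design and the prior may depend arbitrarily on $N$, and limits are taken as $N\to\infty$.

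\paragraph{Assumptions.}
The following are in force throughout, with $C_0$ a large absolute constant.
\begin{itemize}
\item[(A1)] $\|\cS(I)\|\le\sigma^2$ for a fixed $\sigma\ge1$.
\item[(A2)] The coordinates of $x$ split into independent blocks $x_i$. Each block is centered, has identity covariance, and satisfies $\EE\exp(|x_i|^2/\kappa^2)\le2$. Here $\kappa\ge2$ may depend on $N$.
\item[(A3)] $|\cA(C)|\le v\|C\|_F$ for all $C$, where $N^{-1}\le v\le(\kappa\log N)^{-C_0}$.
\end{itemize}
Assumption (A1) is the critical scaling. The identity covariance in (A2) is a normalization, since a known linear map of $x$ can be absorbed into the design. Assumption (A3) says that every normalized combination of the measurements is weak. It excludes, for instance, phase retrieval from $O(N)$ samples.

The map $\cS$ is self-adjoint and preserves the Loewner order. Its norm is at most $\sigma^2$ with respect to both $\|\cdot\|$ and $\|\cdot\|_F$. Whenever we mention $\SNR(\cS)$, we assume that $N^{-1}\tr\cS^j(I)$ converges for every $j$, which always holds along a subsequence. These numbers are the moments of a probability measure on $[-\sigma^2,\sigma^2]$, so the outer limit in \eqref{eq:snr} exists.

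\subsection{The linearized AMP matrix}

\begin{definition}
The linearized AMP matrix of the model \eqref{eq:model} is
\[
H=\sum_ky_kA_k-\cS(I)=H_0+H_1,\qquad H_0=\cA^*(\theta),\quad H_1=\cA^*(g)-\cS(I).
\]
\end{definition}

In the examples, $E$ runs over an orthonormal basis of the symmetric matrices of the appropriate size. For such a basis, $\sum_EECE=\frac12(\tr(C)I+C^\top)$.

\begin{example}[Multi-view model]\label{ex:mv}
Let $B\succ0$ be an $L\times L$ correlation matrix, $b_l=B^{1/2}e_l$, $N=nL$ and $X^{(l)}=(b_l^\top\otimes I_n)x$. The model of \cite{YSL} consists of the matrices $\sqrt{\lambda_l/n}\,X^{(l)}X^{(l)\top}$, each observed in GOE noise. It is the design $A_{l,E}=\sqrt{2\lambda_l/n}\;b_lb_l^\top\otimes E$. With $V_l=b_lb_l^\top\otimes I_n$,
\[
\cS(C)=\cS_0(C)+\sum_l\frac{\lambda_l}nV_lC^\top V_l,\qquad \cS_0(C)=\sum_l\frac{\lambda_l}n\ip{V_l}{C}V_l .
\]
Put $\Lambda=\Diag(\lambda)$. Since $\ip{V_l}{V_{l'}}=nB_{ll'}^2$, the positive semidefinite operator $\cS_0$ has norm
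\[
\SNR(\lambda,B)=\lambda_{\max}\big(\Lambda^{1/2}(B\odot B)\Lambda^{1/2}\big),
\]
where $\odot$ is the entrywise product. For fixed $L$ this equals $\SNR(\cS)$ by Perron--Frobenius, and $H$ is the matrix of \cite{YSL} up to $O(1/n)$. Moreover $\|\cA\|^2=2\,\SNR(\lambda,B)/n$. Hence $L$ may grow, even faster than any power of $n$, as long as $\|B^{1/2}\Lambda B^{1/2}\|$ is bounded and $n\ge(\kappa\log N)^{3C_0}$.
\end{example}

\begin{example}[Variance profiles]
The observations $\sqrt{s_{ab}}\,x_ax_b+g_{ab}$, $a<b$, have $\|\cS(I)\|=\max_a\sum_bs_{ab}$ and $\|\cA\|^2=2\max s_{ab}$. This includes band matrices, and synchronization on any regular graph whose degree is at least a large power of $\log N$. No expansion is needed.
\end{example}

\begin{example}[Correlated noise]
Observing $\frac12xx^\top$ in symmetric Gaussian noise with an invertible covariance operator $\mathcal C$ is the design $A_E=\mathcal C^{-1/2}(E)$. It has $\|\cA\|^2=\|\mathcal C^{-1}\|$.
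\end{example}

\subsection{The bulk law and spectral phase transition}

Section~\ref{sec:mde} constructs a positive semidefinite matrix-valued measure $\xi$ on $(-\infty,1]$ of total mass $I$. Its transform $M(z)=\int(z-\tau)^{-1}\xi(d\tau)$ solves the matrix Dyson equation
\begin{equation}\label{eq:mde}
M(z)^{-1}=z+\cS(I-M(z)).
\end{equation}
We also show there that $Q:=I-M(1)$ is the largest solution in $[0,I]$ of
\begin{equation}\label{eq:fp}
Q=I-(I+\cS(Q))^{-1}.
\end{equation}

\begin{theorem}[Spectral measures]\label{thm:spec}
Let $f$ be a fixed continuous function vanishing at infinity, and let $D$ be a deterministic real matrix with $\|D\|\le1$. Then, up to errors that are $o(N)$ in $L^1$,
\begin{align}
\tr\big(Df(H)\big)&=\int f(\tau)\tr\big(D\,\xi(d\tau)\big),\label{eq:bulk}\\
x^\top Df(H)x&=f(1)\tr(DQ)+\int\frac{f(\tau)}{1-\tau}\tr\big(D\,\xi(d\tau)\big).\label{eq:spike}
\end{align}
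In particular, for fixed $\eta>0$ the spectral projector $\Pi_\eta=\mathbf 1\{|H-1|\le\eta\}$ satisfies
\begin{equation}\label{eq:proj}
\EE\tr\Pi_\eta\le2\eta N+o(N),\qquad \EE\big||\Pi_\eta x|^2-\tr Q\big|\le4\eta^{1/3}N+o(N).
\end{equation}
\end{theorem}

Thus a vanishing fraction of the eigenvectors, with eigenvalues tending to $1$, carries signal mass $\tr Q$. The next result says when this mass is present.

\begin{proposition}[Phase transition]\label{prop:snr}
If $\SNR(\cS)\le1$, then $\tr Q=o(N)$. If $\SNR(\cS)>1$, then $\tr Q$ and $\ip{Q}{\cS(Q)}$ are at least $cN$ for some $c>0$ and all large $N$.
\end{proposition}

\begin{remark}\label{rem:top}
In general $1$ is not the top eigenvalue. Take $A_E=\sqrt{2/n}\,\Diag(a_1,a_2)\otimes E$ with $a_2>a_1>1$. The data form a rank-two spiked Wigner matrix $Y$ with outliers $a_i+1/a_i$, and $H=\bigoplus_i(a_iY-a_i^2)+O(1/n)$. So $H$ has an outlier at $1+(a_2-a_1)(a_1-1/a_2)>1$. The eigenspace near $1$ can also have growing dimension, as a direct sum of many models shows. An optimal estimator must therefore use more than one leading eigenvector.
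\end{remark}

\subsection{An optimal estimator}

Fix $\delta\in(0,\frac12]$. The estimator has three steps.
\begin{enumerate}
\item Draw a standard Gaussian vector $\tilde g$. Set $y^\circ=\sqrt{1-\delta}\,y-\sqrt\delta\,\tilde g$ and $y'=y+\sqrt{(1-\delta)/\delta}\,\tilde g$.
\item Form the linearized AMP matrix $H^\circ=\sqrt{1-\delta}\,\cA^*(y^\circ)-(1-\delta)\cS(I)$ of $y^\circ$. Put
\[
\Pi=\mathbf 1\{|H^\circ-1|\le\delta^2\},\qquad \Omega=(\sigma^2+2)\delta I+\delta^{-1}\big(I-\Pi+\cS(\Pi)\big).
\]
\item Return $\hat\theta=\frac12\cA(\hat\Xi)$, where $\hat\Xi$ solves the convex program
\begin{equation}\label{eq:sdp}
\min_{\Xi\succeq0}\ \big|y'-\tfrac12\cA(\Xi)\big|^2+\delta^{-1/2}\ip{\Omega}{\Xi}.
\end{equation}
\end{enumerate}
It suffices to solve \eqref{eq:sdp} to additive accuracy $1$, which takes polynomial time. The estimator does not depend on the law of $x$. Define
\[
\MSE^*=\tfrac12\big(\tr\cS(I)-\ip{Q}{\cS(Q)}\big).
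\]

\begin{theorem}[Optimal estimation]\label{thm:est}
\leavevmode
\begin{itemize}
\item[(i)] For every prior, $\EE|\hat\theta-\theta|^2\le\MSE^*+C(\sigma)\,\delta^{1/3}N+o(N)$.
\item[(ii)] For $x\sim\mathcal N(0,I)$, the Bayes risk is $\EE|\theta-\EE[\theta\mid y]|^2=\MSE^*+o(N)$.
\end{itemize}
\end{theorem}

Hence $\MSE^*$ is the asymptotic minimax risk over the priors in (A2), and polynomial-time estimators approach it arbitrarily closely.

The zero estimator has risk $\EE|\theta|^2=\frac12\tr\cS(I)+o(N)$, by Lemma~\ref{lem:wick}. We say that an estimator achieves \emph{weak recovery} if it improves on this by order $N$. Weak recovery is \emph{impossible} if $\EE|\EE[\theta\mid y]|^2=o(N)$. By Proposition~\ref{prop:snr}, when $\SNR(\cS)>1$ weak recovery is achievable in polynomial time for every prior. When $\SNR(\cS)\le1$ it is impossible for the Gaussian prior.

\subsection{Information-theoretic thresholds}

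For $R\succeq0$ and an independent standard Gaussian vector $\zeta$, let
\[
\psi(R)=\KL\big(R^{1/2}x+\zeta\,\big\|\,\zeta\big),
\]
where $\KL$ is the relative entropy of the two laws.

\begin{theorem}[Replica formula]\label{thm:rs}
For every prior, the mutual information is
\[
\mathrm I(x;y)=\frac14\tr\cS(I)-\sup_{C\in[0,I]}\ \inf_{R\succeq0}\Big\{\psi(R)-\frac12\ip RC+\frac14\ip{C}{\cS(C)}\Big\}+o(N).
\]
The same holds with the infimum restricted to $R\in\cS([0,I])$.
\end{theorem}

The formula separates the prior from the design. The prior enters only through a linear channel, and the design only through $\cS$. This lets us decide when the spectral threshold is optimal.

\begin{corollary}[Priors without a gap]\label{cor:gap}
Let the blocks of $x$ be i.i.d.\ with a fixed law.
\begin{itemize}
\item[(a)] Weak recovery is impossible for all sequences of designs with $\SNR(\cS)<1$ if and only if
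\begin{equation}\label{eq:nogap}
\psi(R)\le\tfrac14\|R\|_F^2\quad\text{for any number of blocks and all }R\succeq0.
\end{equation}
\item[(b)] Condition \eqref{eq:nogap} holds if $\EE e^{a^\top x_1}\le e^{|a|^2/2}$ for all $a$. In particular it holds for uniform signs.
\item[(c)] In Example~\ref{ex:mv} with $L$ fixed, let the rows $(X^{(l)}_i)_{l\le L}$ be i.i.d.\ copies of $\mathsf X$. Weak recovery is impossible for all $\lambda$ with $\SNR(\lambda,B)<1$ if and only if
\[
\KL\big(\sqrt\gamma\odot\mathsf X+\zeta\,\big\|\,\zeta\big)\le\tfrac14\gamma^\top(B\odot B)\gamma\quad\text{for all }\gamma\in[0,\infty)^L .
\]
\end{itemize}
\end{corollary}

Part (c) is the characterization asked for in \cite{YSL}, where two sufficient conditions are given. That part needs only the finite-rank case of the replica formula, which was known.

\subsection{Related work}

\paragraph{Spectral methods from linearized message passing.}
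The closest work is \cite{YSL}. Two views are also treated in \cite{DHL}, and doubly heteroscedastic noise in \cite{ZM}. For block-constant variance profiles, the outlier at $1$ was conjectured in \cite{PKK} and proved in \cite{MKK,BCSvH}. All of these analyses reduce to finitely many scalar parameters. The papers \cite{BCSvH,Kun} also study outliers for general isotropic noise through Lehner's formula \cite{Leh}, and \cite{DK} proves computational and statistical lower bounds for general variance profiles. To our knowledge, neither the threshold nor the optimal error was known for general designs. For its own model, \cite{YSL} is finer than Theorem~\ref{thm:spec} in one respect: it locates individual eigenvalues.

\paragraph{Replica formulas.}
The rank-one formula \cite{BDM,LM} has been extended to matrix tensor products \cite{Ree}, finite-rank tensors \cite{CMX}, multi-view networks \cite{YLS}, block-constant variance profiles and their limits \cite{GKKZ}, and slowly growing rank \cite{BKR}. The sup-inf form of Theorem~\ref{thm:rs} is that of \cite{Ree,CMX}. Our use of joint convexity follows \cite{CMX}, and the monotonicity of the mean overlap is exploited in \cite{Ree,CMX}. Concentration of overlap matrices of fixed size is proved in \cite{Bar,Ree}. Here the estimates are free of the dimension of the order parameter, and the design need not have Kronecker form.

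\paragraph{Borrowed tools.}
We control the noise by the intrinsic freeness theory of \cite{BBvH}, and the signal by iterating the noncommutative Khintchine inequality as in \cite{HP,BLNvH}. Keeping $o(N)$ eigenvalues of the interaction is a device from mean-field theory \cite{BM}. The bound on the posterior covariance is the Gaussian pinning argument of \cite{Eld}. Held-out data were used to select among candidate estimates in \cite{HS}, and the oracle inequality \eqref{eq:oracle} is of the type in \cite{KLT}. Corollary~\ref{cor:gap}(b) adapts the sub-Gaussian argument of \cite{PWBM}.

\section{Proof outlines}\label{sec:outline}

\paragraph{Moment notation.}
We write $Z=\tO(a)$ if $(\EE|Z|^p)^{1/p}\le C(p,\sigma)(\kappa\log N)^{C}a$ for every fixed $p$, with an absolute exponent $C$. Such bounds multiply, by H\"older's inequality. We choose $C_0$ so that each of the finitely many terms $\tO(v^c)$ below is $o(1)$.

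\paragraph{The outlier.}
The following heuristic explains the point $1$; the proofs do not use it. For a Gaussian prior, integration by parts in the posterior gives $\EE[(x-\cA^*(g)x)x^\top\mid y]=I$. We will see that $H_0x\approx\cS(I)x$. Hence $(I-H)\,\EE[xx^\top\mid y]\approx I$. The posterior second moment is therefore $(I-H)^{-1}$ on the bulk, and all its remaining mass lies in the kernel of $I-H$.

The proof rests on the rule $H_0Dx\approx\cS(D)x$, valid for $D$ independent of $x$. With it we check that $(z-H_1)^{-1}(M(z)^{-1}-I)x$ is mapped by $z-H$ to approximately $(z-1)x$. This identity replaces the determinant equation of finite-rank perturbation theory.

\paragraph{The estimator.}
Taking $z$ close to $1$ produces a vector $m$ near the range of $\Pi$ such that $\frac12\cA(mm^\top)$ has nearly the optimal risk. Since $\Pi$ has small rank, the penalty in \eqref{eq:sdp} is small at $mm^\top$. Lehner's bound shows that the penalty still dominates the held-out noise.

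\paragraph{The replica formula.}
We add a linear channel with precision $R$ and give the quadratic channel strength $t$. The free energy is convex in $(t,R)$, and the two halves of Theorem~\ref{thm:rs} are its tangent inequalities at $t=1$ and $t=0$. To evaluate the tangents we need $o(N)$ overlaps to concentrate. If they did not, a further channel chosen after seeing the data would be more useful than a fixed one. But such a choice has entropy $o(N)$, and transport inequalities show that it gains only $o(N)$.

\section{The matrix Dyson equation}\label{sec:mde}

\subsection{Construction and behavior at $z=1$}

Let $c_1,\dots,c_K$ be the creation operators on the full Fock space over $\CC^K$, so that $c_k^*c_l=\delta_{kl}$. Put $\mathsf C=\sum_kA_k\otimes c_k$ and $W_\free=\mathsf C+\mathsf C^*$. We identify a matrix $Z$ with $Z\otimes1$. We write $\mathsf E$ for compression to the vacuum, which returns an $N\times N$ matrix. For $Z\succ0$, expanding $(Z^{1/2}\mathsf C-Z^{-1/2})^*(Z^{1/2}\mathsf C-Z^{-1/2})\succeq0$ gives the easy half of Lehner's formula:
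\begin{equation}\label{eq:lehner}
W_\free\preceq Z^{-1}+\cS(Z).
\end{equation}
The choice $Z=I$ shows that $H_\free:=W_\free-\cS(I)\preceq I$. Let $\xi$ be the image under $\mathsf E$ of the spectral measure of $H_\free$.

For a matrix $Z$ with $\Im Z\succ0$ or $Z\succ I$, set $M(Z)=\mathsf E(Z-H_\free)^{-1}$. The complement of the vacuum splits into $K$ copies of the Fock space, so the Schur complement formula gives
\begin{equation}\label{eq:mdeZ}
M(Z)^{-1}=Z+\cS(I-M(Z)).
\end{equation}
This contains \eqref{eq:mde}.

For $s\ge0$, the map $f_s(C)=I-(1+s+\cS(C))^{-1}$ sends $[0,I]$ to itself and is increasing in $C$ and in $s$. So its iterates $f_s^j(I)$ decrease to a fixed point $Q_s$, and
\begin{equation}\label{eq:sub}
C\in[0,I],\quad C\preceq f_s(C)\quad\Longrightarrow\quad C\preceq Q_s .
\end{equation}
In particular $Q_0$ is the largest solution of \eqref{eq:fp}.

\begin{lemma}\label{lem:mde}
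Let $s>0$ and $M=M(1+s)$. Put $\Gamma=M^{-1}-I$ and $\cL(C)=M^{-1}CM^{-1}-\cS(C)$.
\begin{itemize}
\item[(a)] $Q_s=I-M$, and $Q_s$ decreases to $Q_0=I-M(1)=Q$ as $s\downarrow0$.
\item[(b)] $\cL(Q_s)=\Gamma^2+s$, and $\cL$ is injective on symmetric matrices.
\item[(c)] $\tr(Q_s-Q)\le(3s)^{1/3}N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Compress $H_\free$ to words of length less than $j$, and let $M_j$ be the vacuum block of its resolvent at $1+s$. The Schur complement formula gives $I-M_j=f_s^j(I)$. The compressions converge strongly and are bounded above by $I$, so $M_j\to M$. As $s\downarrow0$, the matrices $Q_s\succeq Q_0$ decrease to a fixed point of $f_0$, which must be $Q_0$. Monotone convergence gives $\int(1-\tau)^{-1}\xi(d\tau)=I-Q_0$.

(b) By (a) and \eqref{eq:mde}, we have $\Gamma=s+\cS(Q_s)$ and $M^{-1}Q_sM^{-1}=\Gamma^2+\Gamma$. This gives the identity. It implies $M\cS(Q_s)M\preceq(1-c)Q_s$ for some $c>0$. Suppose $C=M\cS(C)M$. As $Q_s\succ0$, we have $\pm C\preceq aQ_s$ for some $a$. Iterating gives $\pm C\preceq a(1-c)^jQ_s$ for all $j$, so $C=0$.

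(c) The derivative $Q_s'\succeq0$ satisfies $\cL(Q_s')=I$ by \eqref{eq:mde}. Since $\cL$ is self-adjoint, $\ip{Q_s'}{\Gamma^2+s}=\tr Q_s\le N$. Also $\Gamma=Q_s(I-Q_s)^{-1}$, so $\Gamma^2\succeq Q_s^2$. Hence $\frac d{ds}\tr Q_s^3\le3N$. Expanding the cube of $Q+(Q_s-Q)$ gives
\[
\tr(Q_s-Q)^3\le\tr Q_s^3-\tr Q^3\le3sN.
\]
H\"older's inequality finishes the proof.
\end{proof}

\subsection{Deterministic equivalents}

We use two results of Bandeira, Boedihardjo and van Handel \cite[Theorems 2.1 and 2.8]{BBvH}. Let $W=\cA^*(g)$ and let $A_0$ be deterministic and symmetric. For all $t\ge0$ and all $Z$ with $\Im Z\succ0$,
\begin{gather}
\PP\Big(\lambda_{\max}(A_0+W)>\lambda_{\max}(A_0+W_\free)+C\big(\sqrt{v\sigma}(\log N)^{3/4}+vt\big)\Big)\le e^{-t^2},\label{eq:edge}\\
\big\|\EE(Z-A_0-W)^{-1}-\mathsf E(Z-A_0-W_\free)^{-1}\big\|\le v^2\sigma^2\|(\Im Z)^{-5}\|,\label{eq:stieltjes}
\end{gather}
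where $C$ is absolute. In particular, $\lambda_{\max}(H_1)\le1+o(1)$ with probability $1-o(1)$.

For $\Im z>0$ let $G=(z-H_1)^{-1}$. For $z=1+s$ with $s>0$ let $G=(z-\min(H_1,1+s/2))^{-1}$, which equals $(z-H_1)^{-1}$ with probability $1-o(1)$.

\begin{lemma}\label{lem:res}
Fix $z$ of either kind. Let $(Z,\bar Z)=(GD,M(z)D)$ with $D$ deterministic and $\|D\|=O(1)$. If $z=1+s$, we also allow $(Z,\bar Z)=(G(\Gamma^2+s)G,\,Q_s)$. Then
\[
\EE\|\cS(Z-\bar Z)\|_F^2=o(N),\qquad \EE|\tr(Z-\bar Z)|=o(N).
\]
\end{lemma}

\begin{proof}
The matrix $G$ is a bounded Lipschitz function of $H_1$. So $g\mapsto Z$ is $O(v)$-Lipschitz for the Frobenius norm. The Gaussian Poincar\'e inequality gives $\Var\ip CZ=O(v^2)\|C\|_F^2$ for every $C$. The squared eigenvalues of $\cS$ sum to $\sum_{k,l}\ip{A_k}{A_l}^2\le v^2\sigma^2N$. Therefore $\EE\|\cS(Z-\EE Z)\|_F^2=o(N)$ and $\Var\tr Z=o(N)$. It remains to show that $\|\EE Z-\bar Z\|\to0$.

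For $\Im z>0$ this is \eqref{eq:stieltjes}. For $z=1+s$, fix $\eta>0$ and put $G_\eta=(z+i\eta-H_1)^{-1}$ and $D_0=\Gamma^2+s$. Apply \eqref{eq:stieltjes} at the argument $z+i\eta-wD_0$, for complex $|w|\le\eta/(2\|D_0\|)$. By Cauchy's formula in $w$, both $\EE G_\eta$ and $\EE G_\eta D_0G_\eta$ are within $o(1)$ of their free counterparts. Replacing $G_\eta$ by $G$ costs $O(\eta)+o(1)$ by \eqref{eq:edge}. Removing $i\eta$ on the free side costs $O(\eta)$. Now let $\eta\to0$.

Finally, differentiating \eqref{eq:mdeZ} shows that $C=\mathsf E[(z-H_\free)^{-1}D_0(z-H_\free)^{-1}]$ solves $\cL(C)=D_0$. So $C=Q_s$ by Lemma~\ref{lem:mde}(b).
\end{proof}

\section{The signal component}\label{sec:signal}

For matrices $C_{ab}$ with entries $C_{ab}(c,d)$, a \emph{flattening} is one of the four matrices with these entries whose row and column indices are $(c\,|\,abd)$, $(abc\,|\,d)$, $(ca\,|\,db)$ or $(cb\,|\,da)$. We write $a\sim b$ if the coordinates $a$ and $b$ lie in the same block. By (A2), a block has at most $\kappa^2$ coordinates.

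\begin{lemma}\label{lem:chaos}
Let $w$ satisfy (A2), and let all dimensions be polynomial in $N$. For deterministic matrices $C_a$ and $C_{ab}$,
\begin{align*}
\Big\|\sum_aw_aC_a\Big\|&=\tO\Big(\Big\|\sum_aC_aC_a^\top\Big\|^{1/2}+\Big\|\sum_aC_a^\top C_a\Big\|^{1/2}\Big),\\
\Big\|\sum_{a,b}(w_aw_b-\delta_{ab})C_{ab}\Big\|&=\tO(\text{largest norm of a flattening}).
\end{align*}
In particular, $w^\top Cw-\tr C=\tO(\|C\|_F)$.
\end{lemma}

\begin{proof}
Let $Z_i=\sum_{a\in i}w_aC_a$ be the contribution of block $i$. Then $Z_iZ_i^\top\preceq|w_i|^2\sum_{a\in i}C_aC_a^\top$, and likewise for $Z_i^\top Z_i$. Symmetrize the sum $\sum_iZ_i$ and apply the noncommutative Khintchine inequality \cite[\S9.8]{Pis} to the signs. This proves the first bound. It uses only that the blocks are independent and centered, with $\max_i|w_i|=\tO(1)$.

The same bound therefore applies to the vector $(w_aw_b-\delta_{ab})_{a\sim b}$, and controls the terms with $a\sim b$. The other terms sum to $4\,\EE_J\sum_{a\in J,\,b\notin J}w_aw_bC_{ab}$, where $J$ is a uniformly random union of blocks. For fixed $J$, apply the first bound in $w_{J^c}$ and then in $w_J$. All the matrices that arise are submatrices of flattenings.
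\end{proof}

Let $(s_j,E_j)$ be an orthonormal eigensystem of $\cS$ on $\RR^{N\times N}$, ordered by decreasing $|s_j|$. As $\cS$ commutes with transposition, we can take $E_j^\top=\pm E_j$. From $\sum_jE_jCE_j^\top=\tr(C)I$ we get
\begin{equation}\label{eq:J}
\sum_js_j^2E_jE_j^\top=\sum_{k,l}\ip{A_k}{A_l}A_kA_l\preceq v^2\cS(I)\preceq v^2\sigma^2I .
\end{equation}
Let $r$ be the number of indices with $|s_j|>\sqrt v$. Taking the trace in \eqref{eq:J} gives $r\le\sigma^2vN$. Define
\[
\cS_1(C)=\sum_{j\le r}s_j\ip{E_j}CE_j,\qquad U=[E_1x,\dots,E_rx]\in\RR^{N\times r}.
\]

\begin{lemma}[Low-rank structure]\label{lem:struct}
We have $\|U\|=\tO(1)$ and $\|\cS(xx^\top)\|=\tO(1)$. Moreover,
\[
\Big\|H_0-\EE H_0-\sum_{j\le r}s_j(E_jx)(E_jx)^\top\Big\|=\tO(\sqrt v),\qquad |\EE\theta|\le v\sqrt N,\qquad\|\EE H_0\|_F\le v^2\sqrt N .
\]
\end{lemma}

\begin{proof}
The last two bounds follow from $\EE\theta=\frac12\cA(I)$ and (A3).

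The matrices $U$ and $U'=[A_1x,\dots,A_Kx]$ are linear in $x$. For $U$, the two variance matrices in Lemma~\ref{lem:chaos} are $\sum_{j\le r}E_jE_j^\top\preceq\sigma^2vI$ and $I_r$. For $U'$ they are $\cS(I)$ and $(\ip{A_k}{A_l})_{k,l}\preceq v^2I$. Since $\cS(xx^\top)=U'U'^\top$, the first two claims follow.

Next,
\[
H_0-\sum_{j\le r}s_j(E_jx)(E_jx)^\top=\frac12\sum_{a,b}x_ax_b\,(T_{ab}-T'_{ab}-T'_{ba}),
\]
where $T_{ab}(c,d)=\sum_kA_k(a,b)A_k(c,d)$ and $T'_{ab}(c,d)=\sum_{j\le r}s_jE_j(c,a)E_j(d,b)$. We bound the flattenings.

In $(c\,|\,abd)$ and $(abc\,|\,d)$, each of the three terms has an $N\times N$ Gram matrix dominated by \eqref{eq:J}. So these flattenings have norm $O(v)$.

In $(ca\,|\,db)$, the term $T_{ab}$ is the matrix of $\cS$ and $T'_{ab}$ is the matrix of $\cS_1$. Their difference has norm at most $\sqrt v$. The term $T'_{ba}$ is $\sum_{j\le r}s_jE_j\otimes E_j^\top$ with permuted columns. By Cauchy--Schwarz its norm is at most $\|\sum_{j\le r}|s_j|E_jE_j^\top\|\le\sigma^2v^{3/2}$. The flattening $(cb\,|\,da)$ is the same by symmetry in $a,b$.

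Now apply Lemma~\ref{lem:chaos}. The mean $\sum_{j\le r}s_jE_jE_j^\top$ of the low-rank term also has norm at most $\sigma^2v^{3/2}$.
\end{proof}

\begin{lemma}[Contraction rules]\label{lem:wick}
Let $\zeta\sim\mathcal N(0,I_N)$ be independent of $x$, and let $D=[D_1,D_2]$ be deterministic with $\|D\|\le1$. Put $m=D_1x+D_2\zeta$ and $C=DD^\top$. Then
\begin{itemize}
\item[(a)] $\EE|H_0m-\cS(D_1)x|^2=\tO(vN)$;
\item[(b)] $\EE|\cA(mm^\top)|^2=2\ip C{\cS(C)}+\tO(v^2N)$;
\item[(c)] $\EE\|\cS(mm^\top-C)\|_F^2=\tO(v^2N)$.
\end{itemize}
In particular, $\EE|\theta|^2=\frac12\tr\cS(I)+\tO(v^2N)$.
\end{lemma}

\begin{proof}
The vector $w=(x,\zeta)$ satisfies (A2).

(a) By Lemma~\ref{lem:chaos}, $(E_jx)^\top m=\ip{E_j}{D_1}+\tO(1)$ for each $j$. By Lemma~\ref{lem:struct},
\[
|H_0m-(\EE H_0)m-\cS_1(D_1)x|=\tO(\sqrt{vN}+\sqrt r)=\tO(\sqrt{vN}).
\]
Also $\EE|(\EE H_0)m|^2\le v^4N$ and $\EE|(\cS-\cS_1)(D_1)x|^2\le vN$.

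(b) Let $Z_k=D^\top A_kD$. The diagonal-block and off-diagonal-block parts of $w^\top Z_kw$ are uncorrelated, so
\[
\EE(w^\top Z_kw)^2=\ip{A_k}C^2+2\|Z_k\|_F^2+\tO\Big(\sum_{a\sim b}Z_k(a,b)^2\Big).
\]
Sum over $k$. The first terms give at most $v^2N$, and the second give $2\ip C{\cS(C)}$. For the third, $\sum_kZ_k(a,b)^2\le v^2$ by (A3), and there are at most $2\kappa^2N$ pairs $a\sim b$.

(c) The left side equals $\sum_js_j^2\Var(m^\top E_jm)$, and each variance is $\tO(1)$.
\end{proof}

\section{The outlier at $1$}\label{sec:outlier}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The functions $(z-\cdot)^{-1}$ with $z\notin\RR$ span a uniformly dense subspace of the continuous functions vanishing at infinity. Both sides of \eqref{eq:bulk} and \eqref{eq:spike} are at most $N\sup|f|$ in $L^1$. By conjugation, it suffices to treat $f=(z-\cdot)^{-1}$ with $\Im z>0$.

The resolvent identity gives $\|(z-H)^{-1}-G\|_F=O(\|H_0\|_F)=O(v|\theta|)$. So \eqref{eq:bulk} follows from Lemma~\ref{lem:res}.

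For \eqref{eq:spike}, write $M=M(z)$ and put
\[
\Gamma=M^{-1}-I=z-1+\cS(I-M),\qquad m=G\Gamma x.
\]
The matrix $G\Gamma$ is bounded and independent of $x$. Apply Lemma~\ref{lem:wick}(a) to its real and imaginary parts, and then Lemma~\ref{lem:res}. With errors measured in $L^2$,
\[
H_0m=\cS(G\Gamma)x+o(\sqrt N)=\cS(I-M)x+o(\sqrt N).
\]
Therefore
\begin{equation}\label{eq:key}
(z-H)m=\Gamma x-H_0m=(z-1)x+o(\sqrt N).
\end{equation}
It follows that $(z-H)^{-1}x=m/(z-1)+o(\sqrt N)$. By Lemmas~\ref{lem:chaos} and~\ref{lem:res}, $x^\top Dm=\tr(D(I-M))+o(N)$. This proves \eqref{eq:spike}, because
\[
\frac{I-M(z)}{z-1}=\frac Q{z-1}+\frac{M(1)-M(z)}{z-1}=\frac Q{z-1}+\int\frac{\xi(d\tau)}{(1-\tau)(z-\tau)} .
\]

For \eqref{eq:proj}, sandwich the indicator of $[1-\eta,1+\eta]$ between continuous $[0,1]$-valued functions that equal one at $1$ and vanish outside $[1-2\eta,1+2\eta]$. Then use $\tr\xi([1-2\eta,1])\le2\eta\tr M(1)\le2\eta N$ and, by Lemma~\ref{lem:mde}(c),
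\[
\int_{[1-2\eta,1]}\frac{\tr\xi(d\tau)}{1-\tau}\le2\tr\big(M(1)-M(1+2\eta)\big)\le2(6\eta)^{1/3}N.\qedhere
\]
\end{proof}

\section{Risk of the estimator}\label{sec:risk}

We first exhibit a good vector near the eigenspace at $1$. It depends on $x$ and appears only in the analysis.

\begin{lemma}\label{lem:oracle}
Fix $s,\eta\in(0,1)$ and $z=1+s$. Let $m=G(\Gamma x+\sqrt s\,\zeta)$, with $\zeta$ an independent standard Gaussian vector. Up to additive errors $o(N)$,
\begin{gather*}
\EE\big|\theta-\tfrac12\cA(mm^\top)\big|^2\le\MSE^*,\qquad \EE|m|^2\le N,\\
\EE\ip{\Pi_\eta}{\cS(mm^\top)}\le2\sigma^2\eta N,\qquad\EE|(I-\Pi_\eta)m|^2\le9s\eta^{-2}N .
\end{gather*}
\end{lemma}

\begin{proof}
Given $g$, apply Lemma~\ref{lem:wick} with $D_1=G\Gamma$ and $C=G(\Gamma^2+s)G$. By Lemma~\ref{lem:res}, both $\cS(D_1)$ and $\cS(C)$ equal $\cS(Q_s)$ up to $o(\sqrt N)$ in Frobenius norm. Hence
\begin{align*}
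\EE\,\theta^\top\cA(mm^\top)&=\EE\,m^\top H_0m=\EE\ip{D_1}{\cS(D_1)}+o(N)=\ip{Q_s}{\cS(Q_s)}+o(N),\\
\EE|\cA(mm^\top)|^2&=2\ip{Q_s}{\cS(Q_s)}+o(N).
\end{align*}
The risk is thus $\frac12(\tr\cS(I)-\ip{Q_s}{\cS(Q_s)})+o(N)$, and $Q_s\succeq Q$ gives the first bound. The second holds because $\EE|m|^2=\tr Q_s+o(N)$. For the third, Lemma~\ref{lem:wick}(c) lets us replace $\cS(mm^\top)$ by $\cS(Q_s)\preceq\sigma^2I$, and we use \eqref{eq:proj}.

On the event $\{G=(z-H_1)^{-1}\}$, the computation \eqref{eq:key} gives $(I-H)m=sx+\sqrt s\,\zeta-sm+o(\sqrt N)$. Also $|(I-\Pi_\eta)m|\le\eta^{-1}|(I-H)m|$. The complementary event depends only on $g$ and has probability $o(1)$, so it contributes $o(N)$. This proves the fourth bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}(i)]
We have $y^\circ=\sqrt{1-\delta}\,\theta+g^\circ$ and $y'=\theta+\delta^{-1/2}g'$, where $g^\circ$ and $g'$ are standard Gaussian vectors independent of each other and of $x$.

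\emph{Step 1. An oracle inequality.} Condition on $y^\circ$ and let $Z=\delta^{-1}\Pi+\delta(I-\Pi)$. Then $Z^{-1}+\cS(Z)+\delta\preceq\Omega$. Apply \eqref{eq:lehner} and \eqref{eq:edge} with $A_0=-Z^{-1}-\cS(Z)$ and $t=\log N$. For large $N$, with probability at least $1-2e^{-(\log N)^2}$,
\[
-\Omega\preceq\cA^*(g')\preceq\Omega .
\]
Up to a constant, the objective in \eqref{eq:sdp} equals $|\theta-\frac12\cA(\Xi)|^2+\delta^{-1/2}\ip{\Omega-\cA^*(g')}\Xi$. So on this event, for every $\Xi\succeq0$,
\begin{equation}\label{eq:oracle}
|\theta-\hat\theta|^2\le\big|\theta-\tfrac12\cA(\Xi)\big|^2+2\delta^{-1/2}\ip\Omega\Xi+1 .
\end{equation}
Comparison with $\Xi=0$ shows that $|\hat\theta|\le2|y'|+1$ always. As $K\le N^2$, the complementary event contributes $o(1)$ to the risk.

\emph{Step 2. Choice of $\Xi$.} The vector $y^\circ$ follows the model with design $\sqrt{1-\delta}\,A_k$. Let $Q^\circ_s$ and $Q^\circ$ be its fixed points. Apply Lemma~\ref{lem:oracle} to this design with $\eta=\delta^2$ and $s=\delta^6$, and take $\Xi=mm^\top$. Then $\EE\ip\Omega\Xi=O(\delta N)+o(N)$. Hence
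\[
\EE|\theta-\hat\theta|^2\le\tfrac12\big(\tr\cS(I)-\ip{Q^\circ}{\cS(Q^\circ)}\big)+O(\sqrt\delta N)+o(N).
\]
Since $\cS(Q)\preceq\delta\sigma^2+(1-\delta)\cS(Q)$, the implication \eqref{eq:sub} gives $Q\preceq Q^\circ_{\delta\sigma^2}$. By Lemma~\ref{lem:mde}(c), $\ip Q{\cS(Q)}\le\ip{Q^\circ}{\cS(Q^\circ)}+O(\delta^{1/3}N)$. All implied constants in these $O(\cdot)$ terms depend only on $\sigma$.
\end{proof}

\section{Proof of the replica formula}\label{sec:rs}

\subsection{Setup}

For $t\ge0$ and $R\succeq0$, consider the observation
\[
h=(h_1,h_2)=\big(t\theta+\sqrt t\,g,\ Rx+R^{1/2}\zeta\big).
\]
With $\pi$ the law of $x$, its log-partition function is
\[
\Phi_{t,R}(h)=\log\int\exp\Big(h_1^\top\theta(x')+h_2^\top x'-\frac t2|\theta(x')|^2-\frac12x'^\top Rx'\Big)\pi(dx').
\]
When $t=0$ we regard it as a function of $h_2$ alone. It is convex in $h$, and its gradient is the posterior mean of $(\theta,x)$. Let $F(t,R)=\EE\Phi_{t,R}(h)$. Then
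\[
F(0,R)=\psi(R),\qquad \mathrm I(x;y)=\tfrac12\EE|\theta|^2-F(1,0).
\]

In this section $m$ and $\Sigma$ denote the posterior mean and covariance of $x$, and $P(t,R)=\EE mm^\top\in[0,I]$. The observation is a linear Gaussian channel for the vector $(\theta,x)$, so the following standard facts apply \cite{PP}, \cite[Section 2]{CMX}. The function $F$ is $C^1$ and jointly convex, the matrix $P$ is nondecreasing in $R$, and
\begin{equation}\label{eq:immse}
\partial_tF=\tfrac12\EE\big|\EE[\theta\mid h]\big|^2,\qquad\nabla_RF=\tfrac12P,\qquad\frac d{du}\tr P(t,R+uI)=\EE\|\Sigma\|_F^2 .
\end{equation}

\subsection{Overlap concentration}

Fix $t\in\{0,1\}$ and $0\preceq R\preceq\sigma^2I$. Write $R_u=R+uI$ and $P_u=P(t,R_u)$. We work in the model $(t,R_u)$ with $u\in[0,1]$. All estimates are uniform in $R$ and $u$.

\begin{lemma}[Adaptive perturbations]\label{lem:adapt}
Let $\eta\in(0,1]$. Let $\Delta$ be a function of $h$ that takes at most $5^r$ values and satisfies $0\preceq\Delta\preceq\eta I$. Then
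\[
\EE\ip{mm^\top-P_u}\Delta\le\eta\tr(P_{u+\eta}-P_u)+\tO(v^{1/8}N).
\]
\end{lemma}

\begin{proof}
Let $\zeta'$ be a fresh standard Gaussian vector and set $h^+=(h_1,\,h_2+\Delta x+\Delta^{1/2}\zeta')$. Given $h$, the mean of $\Phi_{t,R_u+\Delta}(h^+)-\Phi_{t,R_u}(h)$ is the relative entropy of the conditional law of $\Delta^{1/2}x+\zeta'$ with respect to $\mathcal N(0,I)$. This is at least half the squared norm of the mean of that law. So
\begin{equation}\label{eq:gain}
\EE\Phi_{t,R_u+\Delta}(h^+)\ge F(t,R_u)+\tfrac12\EE\,m^\top\Delta m .
\end{equation}

We now decouple $\Delta$ from $x$ and $\omega=(g,\zeta,\zeta')$. We use two transport inequalities. A law at relative entropy $e$ from a product of $n$ measures can be coupled to that product so that on average at most $\sqrt{ne/2}$ factors differ \cite{Mar}. A law at relative entropy $e$ from a standard Gaussian can be coupled to it with mean squared distance at most $2e$ \cite{Tal}.

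Apply the first to the law of $x$ given $\Delta$, and the second to the law of $\omega$ given $(\Delta,x)$. Take the two couplings conditionally independent given $(\Delta,x)$. The average relative entropies are $\mathrm I(\Delta;x)$ and $\mathrm I(\Delta;\omega\mid x)$, and both are at most $r\log5=O(vN)$. We obtain a copy $(\tilde x,\tilde\omega)$ of $(x,\omega)$, independent of $\Delta$, with
\[
\EE n_*=O(\sqrt vN),\qquad\EE|\omega-\tilde\omega|^2=O(vN).
\]
Here $n_*\le N$ is the number of blocks with $x_i\ne\tilde x_i$. In particular $(\EE n_*^2)^{1/2}=O(v^{1/4}N)$.

We have $|x-\tilde x|^2\le n_*\max_i|x_i-\tilde x_i|^2$. Since $\theta_k(x)-\theta_k(\tilde x)=\frac12(x-\tilde x)^\top A_k(x+\tilde x)$, we also have
\[
|\theta(x)-\theta(\tilde x)|^2\le\big(\|\cS(xx^\top)\|+\|\cS(\tilde x\tilde x^\top)\|\big)\,|x-\tilde x|^2 .
\]
Build $\tilde h^+$ from $(\tilde x,\tilde\omega,\Delta)$ in the same way as $h^+$. By Lemma~\ref{lem:struct} and Cauchy--Schwarz, $\EE|h^+-\tilde h^+|^2=\tO(v^{1/4}N)$.

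Because $\Delta$ is a function of $h$, the gradient $\nabla\Phi_{t,R_u+\Delta}(h^+)$ is the posterior mean of $(\theta,x)$ given $(h,h^+)$. Its mean square is therefore $O(N)$. Convexity of $\Phi$ and the independence of $(\tilde x,\tilde\omega)$ from $\Delta$ give
\[
\EE\Phi_{t,R_u+\Delta}(h^+)\le\EE\Phi_{t,R_u+\Delta}(\tilde h^+)+\tO(v^{1/8}N)=\EE F(t,R_u+\Delta)+\tO(v^{1/8}N).
\]
Finally, monotonicity of $P$ gives $F(t,R_u+\Delta)\le F(t,R_u)+\frac12\ip{P_{u+\eta}}\Delta$. Combine this with \eqref{eq:gain}, and use $\ip{P_{u+\eta}-P_u}{\Delta}\le\eta\tr(P_{u+\eta}-P_u)$.
\end{proof}

\begin{proposition}\label{prop:hj}
$\displaystyle\int_0^1\Big|\partial_tF(t,R_u)-\frac14\ip{P_u}{\cS(P_u)}\Big|\,du=\tO(v^{1/64}N)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to $r$ overlaps.} Let $x'$ be a posterior sample, independent of $x$ given $h$. Then $\partial_tF=\frac12\EE\,\theta(x)^\top\theta(x')=\frac14\EE\,x'^\top H_0x'$. Put $q=U^\top x'\in\RR^r$ and $\bar q=\EE[q\mid h]$. Thus $\bar q_j=m^\top E_jm$ and $\EE q_j=\ip{E_j}{P_u}$. Lemma~\ref{lem:struct} and the bound $\|\cS-\cS_1\|\le\sqrt v$ give
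\begin{equation}\label{eq:dec}
4\partial_tF-\ip{P_u}{\cS(P_u)}=\sum_{j\le r}s_j\EE(q_j-\bar q_j)^2+\sum_{j\le r}s_j\Var\bar q_j+\tO(\sqrt vN).
\end{equation}

\emph{Step 2. Posterior fluctuations.} Write $q_j-\bar q_j=(E_jx)^\top(x'-m)+m^\top E_j(x-m)$. The squares of the first terms have total mean
\[
\EE\ip\Sigma{UU^\top}\le\tO(\sqrt r)\,(\EE\|\Sigma\|_F^2)^{1/2}.
\]
The second term is the conditional mean of $\pm(E_jx')^\top(x-m)$ given $(h,x)$, so it obeys the same bound. By \eqref{eq:immse}, $\int_0^1\EE\|\Sigma\|_F^2\,du\le N$. Hence the absolute value of the first sum in \eqref{eq:dec} integrates to $\tO(\sqrt vN)$.

\emph{Step 3. Fluctuations of the data.} Let
\[
\chi=\|\cS_1(mm^\top-P_u)\|_F=\Big(\sum_{j\le r}s_j^2(\bar q_j-\EE q_j)^2\Big)^{1/2}.
\]
Take a $\frac12$-net of size at most $5^r$ of the unit sphere in the span of the symmetric $E_j$, $j\le r$, and scale it by $\sqrt N$. Some element $Z=Z(h)$ of the net satisfies
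\[
\ip{\cS(mm^\top-P_u)}Z\ge\tfrac12\sqrt N\chi.
\]
Let $Z_b$ be $Z$ with its eigenvalues clipped to $[-b,b]$. The trace norm of $Z-Z_b$ is at most $N/b$. Also $\cS(mm^\top)\preceq\EE[\cS(xx^\top)\mid h]$ has operator norm $\tO(1)$. So replacing $Z$ by $Z_b$ costs $\tO(N/b)$.

Apply Lemma~\ref{lem:adapt} to $\Delta=\frac\eta2\big(I+\cS(Z_b)/(b\sigma^2)\big)$. Since $\EE\tr(mm^\top-P_u)=0$, we get
\[
\tfrac12\sqrt N\,\EE\chi\le2b\sigma^2\tr(P_{u+\eta}-P_u)+\tO\big(bv^{1/8}N/\eta+N/b\big).
\]
Now $\int_0^1\tr(P_{u+\eta}-P_u)\,du\le\eta N$. The choice $\eta=v^{1/16}$, $b=v^{-1/32}$ yields $\int_0^1\EE\chi\,du=\tO(v^{1/32}\sqrt N)$. Both $\chi$ and $|\bar q-\EE q|$ are $\tO(\sqrt N)$. By Cauchy--Schwarz,
\[
\sum_{j\le r}|s_j|\Var\bar q_j\le\EE\big[\chi\,|\bar q-\EE q|\big]\le(\EE\chi)^{1/2}\,\tO(N^{3/4}).
\]
This integrates to $\tO(v^{1/64}N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rs}}

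Let $\Psi(C,R)$ be the expression in braces in the theorem, and put $a=v^{1/128}$. By Lemma~\ref{lem:wick}, it suffices to show that
\[
\sup_C\inf_{R\in\cS([0,I])}\Psi(C,R)-\tO(aN)\le F(1,0)\le\sup_C\inf_{R\succeq0}\Psi(C,R)+\tO(aN).
\]
The error in Proposition~\ref{prop:hj}, averaged over $u\in[0,a]$, is $\tO(aN)$.

\emph{Upper bound.} Choose $u\in[0,a]$ for which this error at $(1,uI)$ is $\tO(aN)$, and let $C=P(1,uI)$. For every $R\succeq0$, convexity gives
\[
\psi(R)=F(0,R)\ge F(1,uI)-\partial_tF(1,uI)+\tfrac12\ip C{R-uI}.
\]
Hence $F(1,0)\le F(1,uI)\le\Psi(C,R)+\tO(aN)$, uniformly in $R$.

\emph{Lower bound.} Fix $C\in[0,I]$. Let $R$ minimize
\[
\frac1a\int_0^a\psi(R+uI)\,du-\frac12\ip RC
\]
over the compact convex set $\cS([0,I])$. Put $P_u=P(0,R+uI)$ and $\bar P=a^{-1}\int_0^aP_u\,du$. The tangent inequality at $(0,R+uI)$, evaluated at $(1,0)$ and averaged over $u$, gives
\[
F(1,0)\ge\psi(R)-\frac12\ip R{\bar P}+\frac1{4a}\int_0^a\ip{P_u}{\cS(P_u)}\,du-\tO(aN).
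\]
The quadratic form of $\cS$ need not be convex. However, the matrices $P_u$ are ordered, so $\ip{P_u-P_{u'}}{\cS(P_u-P_{u'})}\ge0$ for all $u,u'$. Averaging this over $u$ and $u'$ shows that the integral term is at least $\frac14\ip{\bar P}{\cS(\bar P)}$.

Next, $R'=\cS(\frac12(\bar P+C))$ lies in $\cS([0,I])$. The optimality of $R$ gives $\ip{\bar P-C}{R'-R}\ge0$. Therefore
\[
\tfrac14\ip{\bar P}{\cS(\bar P)}-\tfrac14\ip C{\cS(C)}=\tfrac12\ip{\bar P-C}{R'}\ge\tfrac12\ip{\bar P-C}R .
\]
We conclude that $F(1,0)\ge\Psi(C,R)-\tO(aN)$, uniformly in $C$.\qed

\section{Variational analysis and the thresholds}\label{sec:var}

Write $F(t)=F(t,0)$. This function is convex and nonnegative, with $F(0)=0$ and $2F'(1)=\EE|\EE[\theta\mid y]|^2$. For fixed $t$, it is given by the sup-inf formula with $t\cS$ in place of $\cS$.

\subsection{The Gaussian prior}

For $x\sim\mathcal N(0,I)$ we have $\psi(R)=\frac12\tr(R-\log(I+R))$. If $C\prec I$, the infimum over $R$ is attained at $C(I-C)^{-1}$; otherwise it is $-\infty$. Thus $F(t)=\max\cR_t+o(N)$, where
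\[
\cR_t(C)=\frac t4\ip C{\cS(C)}+\frac12\tr\big(C+\log(I-C)\big),\qquad0\preceq C\prec I .
\]

\begin{lemma}\label{lem:max}
For $t\ge1$, every maximizer $C$ of $\cR_t$ satisfies $C\preceq Q_{(t-1)\sigma^2}$.
\end{lemma}

\begin{proof}
Let $Z=2\nabla\cR_t(C)=t\cS(C)-C(I-C)^{-1}$. Optimality gives $Z\preceq0$ and $ZC=0$. So $Z$ is supported on $\ker C$. Its compression to $\ker C$ is that of $t\cS(C)\succeq0$. Hence $Z=0$, and
\[
C=I-(I+t\cS(C))^{-1}\preceq f_{(t-1)\sigma^2}(C).
\]
Now use \eqref{eq:sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}(ii)]
Part (i) bounds the Bayes risk above by $\MSE^*+o(N)$. For the converse, fix $\eta>0$ and let $C$ maximize $\cR_{1+\eta}$. By convexity and Lemmas~\ref{lem:max} and~\ref{lem:mde}(c),
\[
F'(1)\le\frac{F(1+\eta)-F(1)}\eta\le\frac14\ip C{\cS(C)}+o(N)\le\frac14\ip Q{\cS(Q)}+O(\eta^{1/3}N)+o(N).
\]
The Bayes risk equals $\EE|\theta|^2-2F'(1)$, and $\eta$ is arbitrary.
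\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:snr}]
Let $\mu_j=\lim_NN^{-1}\tr\cS^j(I)\ge0$. We first show that
\begin{equation}\label{eq:subcrit}
\SNR(\cS)\le1\quad\Longrightarrow\quad\sup_{C\in[0,I]}\big\{\ip C{\cS(C)}-\|C\|_F^2\big\}=o(N).
\end{equation}
Suppose that, along a subsequence, some $C$ gives a value at least $cN$ with $c>0$. Then $\ip C{\cS(C)}\ge(1+c)\|C\|_F^2$ and $\|C\|_F^2\ge cN/\sigma^2$. Since $0\preceq\cS^j(C)\preceq\cS^j(I)$, Jensen's inequality gives
\[
\tr\cS^{2j}(I)=\|\cS^j(I)\|_F^2\ge\|\cS^j(C)\|_F^2\ge(1+c)^{2j}cN/\sigma^2 .
\]
So $\SNR(\cS)\ge1+c$, which proves \eqref{eq:subcrit}. By \eqref{eq:fp}, $\cS(Q)=Q(I-Q)^{-1}\succeq Q+Q^2$. If $\SNR(\cS)\le1$, then \eqref{eq:subcrit} gives $\tr Q^3=o(N)$, and so $\tr Q=o(N)$.

If $\SNR(\cS)>1$, the sequence $a_j=\mu_{2j}+\mu_{2j+1}$ is unbounded. Fix $j$ with $a_{j+1}>a_j$, and let $C=\cS^j(I)+\cS^{j+1}(I)\succeq0$. Then $\|C\|=O(1)$ and
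\[
\ip C{\cS(C)}-\|C\|_F^2=(a_{j+1}-a_j)N+o(N).
\]
A Taylor expansion gives $\cR_1(\varepsilon C)\ge cN$ for small fixed $\varepsilon,c>0$. On the other hand, $\max\cR_1\le\frac14\ip Q{\cS(Q)}\le\frac14\sigma^2\tr Q$ by Lemma~\ref{lem:max}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:gap}}

\emph{Sufficiency in (a) and (c).} Choose $t>1$ with $t\,\SNR(\cS)\le1$. Since $F'(1)\le F(t)/(t-1)$, it suffices to show that $F(t)=o(N)$. Under \eqref{eq:nogap}, take $R=C$ in the replica formula and apply \eqref{eq:subcrit} to $t\cS$.

In (c), put $R_\gamma=\sum_l\gamma_lV_l$. The stated condition says exactly that $\psi(R_\gamma)\le\frac14\|R_\gamma\|_F^2$ for all $\gamma\ge0$. Take $R=t\cS_0(C)$, which is of this form. Since $t\cS_0$ has its spectrum in $[0,1]$,
\[
F(t)\le\tfrac14\sup_C\big\{t^2\|\cS_0(C)\|_F^2-t\ip C{\cS_0(C)}\big\}+o(N)=o(N).
\]

\emph{Necessity in (a) and (c).} Let $R$ be the direct sum of $n\to\infty$ copies of a fixed nonzero $R_0\succeq0$ that acts on finitely many blocks. Let $0<\rho<1$. Suppose that a design satisfies
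\begin{equation}\label{eq:dom}
\SNR(\cS)=\rho,\qquad\ip C{\cS(C)}\ge\rho\,\ip RC^2/\|R\|_F^2\quad\text{for all symmetric }C .
\end{equation}
For $C=2\nabla\psi(R)$, the infimum in the replica formula is attained at $R$. Completing the square gives
\begin{equation}\label{eq:nec}
F(1)\ge n\Big(\psi(R_0)-\frac{\|R_0\|_F^2}{4\rho}\Big)-o(n).
\end{equation}
If weak recovery is impossible, then $F(1)\le F'(1)=o(n)$. If this holds for every $\rho<1$, we obtain $\psi(R_0)\le\frac14\|R_0\|_F^2$. It remains to find designs satisfying \eqref{eq:dom}.

In (a), take $A_E=\sqrt{2\rho}\,R^{1/2}ER^{1/2}/\|R\|_F$. Then
\[
\cS(C)=\rho\,\big(\ip RCR+RC^\top R\big)/\|R\|_F^2,\qquad \|\cA\|=O(n^{-1/2}).
\]
So (A1), (A3) and \eqref{eq:dom} hold.

In (c), by continuity we may assume that $\gamma$ has positive entries. Take $R=R_\gamma$ and $\lambda_l=\rho\gamma_l/((B\odot B)\gamma)_l$. Then $\gamma$ is a positive eigenvector of $\Lambda(B\odot B)$, so $\SNR(\lambda,B)=\rho$. Moreover $\cS_0(R)=\rho R$, and $\cS\succeq\cS_0\succeq0$ as quadratic forms on symmetric matrices. This gives \eqref{eq:dom}.

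\emph{Part (b).} For the design just used in (a), $\theta(x)^\top\theta(x')=\rho(x^\top Rx')^2/(2\|R\|_F^2)$. Apply Jensen's inequality in $g$, write $e^{u^2/2}$ as a Gaussian moment generating function, and use the hypothesis. This gives
\[
\EE_g\Phi_{1,0}(h)\le\log\int e^{\theta(x)^\top\theta(x')}\pi(dx')\le-\tfrac12\log\big(1-\rho|Rx|^2/\|R\|_F^2\big)
\]
whenever the last argument is positive. By the law of large numbers, the right side is $O(1)$ with probability $1-o(1)$. For every $x$ we also have $\EE_g\Phi_{1,0}(h)\le\frac12|\theta|^2=O(|x|^4/n)$, since the difference is a relative entropy. Hence $F(1)=o(n)$. Now \eqref{eq:nec} and $\rho\uparrow1$ give \eqref{eq:nogap}.\qed

\section{Discussion}

The outlier at $1$ and its link with the replica functional hold for every design satisfying (A1) and (A3). The matrix $Q=I-M(1)$ is the part of the signal's second moment that the bulk of $H$ cannot hold. It is also the largest stationary point of the Gaussian replica functional, and it determines the minimax risk.

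Several questions remain. Theorem~\ref{thm:spec} describes spectral measures and does not count or locate the other outliers, such as the one in Remark~\ref{rem:top}. We have treated only Gaussian noise, and we have not optimized the logarithmic power in (A3). For priors that violate \eqref{eq:nogap}, some designs allow weak recovery below $\SNR(\cS)=1$. We expect, as \cite{YSL} do for the multi-view model, that no polynomial-time algorithm achieves this, but we prove no computational lower bound.

\end{document}
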